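\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gep}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
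\newcommand{\Pc}{\cP_{\mathrm{conv}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\tilde}{\widetilde}

\title[Complex chaos without regularity of the covariance]{The domain of convergence of Complex Gaussian Multiplicative Chaos, without regularity of the covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Gaussian field with covariance $\log\frac1{|x-y|}+L(x,y)$ on an open subset of $\bbR^d$, where $L$ is only assumed to be measurable and locally bounded. We prove that the convolution approximations of the chaos $e^{\gamma X}$, $\gamma=\alpha+i\beta$, converge in $\bbL_1$ for every test function if and only if $\gamma$ belongs to
$$\Pc:=\{\alpha^2+\beta^2<d\}\cup\{\sqrt{d/2}<|\alpha|<\sqrt{2d}\ \text{ and }\ |\alpha|+|\beta|\le\sqrt{2d}\},$$
the union of the subcritical phase and of its frontier with the glassy phase. The limit is the same for all smoothing kernels. Convergence in $\bbL_p$ holds for $p$ below an explicit threshold and fails above it. Outside the $\bbL_2$ disc, earlier convergence results for non-real $\gamma$ relied on a decomposition of $X$ into independent scales, obtained by assuming that $L\in H^s_{\mathrm{loc}}$ for some $s>d$.
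\end{abstract}

\maketitle

\section{Introduction}

\subsection{Real chaos and the role of the covariance}

Gaussian Multiplicative Chaos (GMC), introduced by Kahane \cite{Kah}, gives a meaning to the expression
\begin{equation}\label{GMC}
e^{\gamma X(x)-\frac{\gamma^2}{2}\bbE[X(x)^2]}\dd x
\end{equation}
when $X$ is a centered Gaussian field with covariance
\begin{equation}\label{defK}
K(x,y)=\log\frac1{|x-y|}+L(x,y).
\end{equation}
Such a field has no pointwise values, so \eqref{GMC} is defined by smoothing $X$ and passing to the limit. For real $\gamma$ with $|\gamma|<\sqrt{2d}$, the limit exists and is universal, meaning that it does not depend on the smoothing \cite{RV,Sha,Ber}.

The regularity of $L$ plays essentially no role in the real subcritical theory. The reason is positivity. By Kahane's convexity inequality, a bounded change of the covariance changes the moments of the chaos by bounded factors.

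\subsection{Complex chaos}

For $\gamma=\alpha+i\beta$ with $\beta\ne0$, the integrals which approximate \eqref{GMC} oscillate, and they converge only because of cancellations. Kahane's inequality does not apply, and it is not clear that the cancellations survive a rough change of $L$.

The expected domain of convergence comes from models on trees \cite{Big,DES,KM} and from the variant in which the real and imaginary parts are independent \cite{LRV}. For \eqref{GMC} itself, the results outside the disc $|\gamma|^2<d$ rest on a theorem of Junnila, Saksman and Webb \cite{JSW}: if $L\in H^s_{\mathrm{loc}}$ with $s>d$, then $X$ is locally a sum of independent fields, one for each scale. Under this assumption, the chaos was extended analytically to the subcritical phase in \cite{JSW}. Lacoin proved the convergence of convolution approximations in that phase \cite{Lac}, and later on its frontier with the glassy phase \cite{Lac3}. The moment bounds of \cite{JSV} and the recent construction of Jego \cite{Jeg} use the same assumption. It forces $L$ to be H\"older continuous, and it is pointed out in \cite{Lac} that it excludes some log-correlated kernels.

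In this paper we remove the assumption. We only ask that $L$ be locally bounded, and we obtain convergence in the subcritical phase and on the glassy frontier, with the same range of moments as for regular kernels. We also prove that convergence in $\bbL_1$ fails for every other value of $\gamma$. The domain of convergence is therefore the same for all log-correlated fields.

\section{Setup and results}

\subsection{The field and its convolutions}

Let $\cD\subset\bbR^d$ be open and nonempty. Throughout the paper, $K$ is a positive definite kernel of the form \eqref{defK}, where
\begin{equation}\label{hyp}
L \text{ is symmetric, Borel measurable and bounded on compact subsets of }\cD^2 .
\end{equation}
The field $X$ is the centered Gaussian process indexed by real, bounded, compactly supported functions, with $\bbE[\langle X,\mu\rangle\langle X,\mu'\rangle]=\int K(x,y)\mu(x)\mu'(y)\dd x\dd y$.

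A \emph{smoothing kernel} is a nonnegative $C^\infty$ function $\theta$ with integral one, supported in the unit ball. Away from the boundary of $\cD$ we set
$$X_\gep(x):=\langle X,\gep^{-d}\theta((x-\cdot)/\gep)\rangle,\qquad K_\gep(x,y):=\bbE[X_\gep(x)X_\gep(y)],$$
and we take a continuous version of $X_\gep$. Let $B_c(\cD)$ be the set of bounded Borel functions $\cD\to\bbC$ with compact support. For $f\in B_c(\cD)$, $\gamma=\alpha+i\beta$ and small $\gep$ we define
\begin{equation}
M^{(\gamma)}_\gep(f):=\int_\cD e^{\gamma X_\gep(x)-\frac{\gamma^2}{2}K_\gep(x,x)}f(x)\dd x .
\end{equation}
A reference measure with bounded density can be absorbed into $f$.

\subsection{The phase diagram and the regular case}

The subcritical phase and its frontier with the glassy phase are
\begin{align*}
\cP_{\mathrm{sub}}&:=\{\alpha^2+\beta^2<d\}\cup\{\sqrt{d/2}<|\alpha|<\sqrt{2d},\ |\alpha|+|\beta|<\sqrt{2d}\},\\
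\cP_{\mathrm{I/II}}&:=\{\sqrt{d/2}<|\alpha|<\sqrt{2d},\ |\alpha|+|\beta|=\sqrt{2d}\},
\end{align*}
and we set $\Pc:=\cP_{\mathrm{sub}}\cup\cP_{\mathrm{I/II}}$. The result that we improve is the following. It combines \cite[Theorem 2.2]{Lac} for $\cP_{\mathrm{sub}}$ with \cite[Theorem 2.1 and Appendix C]{Lac3} for $\cP_{\mathrm{I/II}}$, and it is not used in our proofs.

\begin{theorema}
Assume that $L\in H^s_{\mathrm{loc}}(\cD^2)$ for some $s>d$. If $\gamma\in\Pc$ and $f\in C_c(\cD)$, then $M^{(\gamma)}_\gep(f)$ converges in $\bbL_1$ as $\gep\to0$, to a limit which is the same for every $\theta$.
\end{theorema}

The phase diagram is encoded by the convex function
\begin{equation}
\zeta(r):=d-\kappa r+\frac{\alpha^2r^2}{2},\qquad\text{where }\ \kappa:=d+\frac{\alpha^2-\beta^2}{2}.
\end{equation}
We have $\zeta(1)=\beta^2/2$, $\zeta(2)=|\gamma|^2-d$, and
\begin{equation}\label{zetaform}
2\zeta(r)/r=\big(|\alpha|\sqrt r-\sqrt{2d/r}\big)^2+\beta^2-(\sqrt{2d}-|\alpha|)^2 .
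\end{equation}
The right-hand side decreases strictly up to $r=\sqrt{2d}/|\alpha|$ and increases strictly afterwards. Comparing this point with $1$ and $2$, we find that
\begin{equation}\label{charac}
\gamma\in\Pc\quad\Longleftrightarrow\quad\zeta(r)\le0\ \text{ for some } r\in(1,2).
\end{equation}
For $\gamma\in\Pc$ we set $p_*(\gamma):=\sup\{r>1:\zeta(r)\le0\}$. This threshold equals $2d/\gamma^2$ on the real axis, $\infty$ on the imaginary axis, and $\sqrt{2d}/|\alpha|$ on $\cP_{\mathrm{I/II}}$. The range $p<p_*(\gamma)$ is the one obtained for regular kernels in \cite{JSV,Lac3}.

\subsection{Results}

The only assumption on $L$ in the three statements below is \eqref{hyp}.

\subsubsection*{Convergence of $M^{(\gamma)}_\gep(f)$}

\begin{theorem}\label{main}
Let $\gamma\in\Pc$ and $1\le p<p_*(\gamma)$. For every $f\in B_c(\cD)$, the limit
$$M^{(\gamma)}_0(f):=\lim_{\gep\to0}M^{(\gamma)}_\gep(f)$$
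exists in $\bbL_p$ and is the same for every smoothing kernel. Moreover, for each compact set $\mathcal K\subset\cD$ there are $C,\gep_0>0$ such that $\|M^{(\gamma)}_\gep(f)\|_p\le C\|f\|_\infty$ whenever $\gep\le\gep_0$ and $f$ is supported in $\mathcal K$.
\end{theorem}

In particular $\bbE[M_0^{(\gamma)}(f)]=\int f$, so the limit is not trivial.

\subsubsection*{Optimality of the range}

\begin{theorem}\label{converse}
Assume either that $\gamma\notin\Pc$ and $p=1$, or that $\gamma\in\Pc$ and $p_*(\gamma)<p<\infty$. Then there is $f\in C_c(\cD)$ such that $M^{(\gamma)}_\gep(f)$ does not converge in $\bbL_p$.
\end{theorem}

Thus $M^{(\gamma)}_\gep(f)$ converges in $\bbL_1$ for all $f\in C_c(\cD)$ if and only if $\gamma\in\Pc$.

\subsubsection*{Convergence as a distribution}

\begin{theorem}\label{distrib}
Let $\gamma\in\Pc$, $1\le p<p_*(\gamma)$, $u>d/2$ and $\rho\in C^\infty_c(\cD)$. Then $M^{(\gamma)}_\gep(\rho\,\cdot)$ converges in $\bbL_p(\Omega;H^{-u}(\bbR^d))$. In particular $M^{(\gamma)}_\gep$ converges in probability in $H^{-u}_{\mathrm{loc}}(\cD)$.
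\end{theorem}

\subsection{Related work and open problems}

\subsubsection*{Origin of the methods}
Truncating the high values of the field before computing moments is the approach of \cite{Ber} in the real case and of \cite{Lac} in the complex case. The idea of bounding the discarded part in $\bbL_1$ by an inequality which closes on itself, through the first scale at which the truncation acts, appears in Jego's work \cite{Jeg}, together with the use of truncated moments of high order. Both \cite{Lac} and \cite{Jeg} use independence between scales. Our substitutes for independence are a holomorphic cutoff, its expansion scale by scale (Lemma \ref{correl}), and a decoupling inequality (Lemma \ref{decouple}). Lemma \ref{compare} is a standard consequence of Kahane's interpolation \cite{Kah}. Sorting configurations by their nearest neighbour graph, as in Section \ref{secmom}, is a classical Coulomb gas technique, used for imaginary chaos in \cite{JSW2}.

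\subsubsection*{Questions left open}
Our results do not decide convergence in $\bbL_p$ at the single exponent $p=p_*(\gamma)$. Theorem \ref{converse} provides one bad test function and does not describe how $M_\gep^{(\gamma)}$ behaves outside $\Pc$. For regular kernels, limits in law after renormalization are obtained in \cite{Lac2,Lac3} when $|\alpha|\le\sqrt{d/2}$ and $|\gamma|^2\ge d$. These limits involve $L(x,x)$, so their statements would have to be modified under \eqref{hyp}.

\subsection{Organization of the paper}

Section \ref{sectools} introduces a discrete framework and two estimates for positive functionals. Theorems \ref{main}, \ref{converse} and \ref{distrib} are proved in Sections \ref{secmain}, \ref{secconv} and \ref{secdist}.

\medskip

\noindent{\bf Notational convention.} The positive constants $c$ and $C$ may change from line to line. They may depend on $d$, $\gamma$ and the parameters $H,p,q,m,N$, and on $K$ and $\theta$ when the field $X$ is involved. They never depend on $\gep$, on the depth $n$, or on the truncation level $R$. We write $\|\cdot\|_p$ for the norm of $\bbL_p$.

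\section{Gaussian arrays and positive functionals}\label{sectools}

\subsection{Arrays}

Let $Q_0:=[0,1)^d$, and let $\cQ_k$ be its partition into half-open dyadic cubes of side $2^{-k}$. For $x,y\in Q_0$ set $\bn(x,y):=\lfloor\log_2(1/|x-y|_\infty)\rfloor\in[0,\infty]$.

An \emph{$H$-array of depth $n\ge1$} is a measurable, centered, real Gaussian process $(Y_k(x))_{0\le k\le n,\,x\in Q_0}$ such that $Y_0=0$, $Y_k$ is constant on each cube of $\cQ_k$ when $k<n$, and
\begin{equation}\label{array}
\big|\Var(Y_j(x)-Y_k(y))-\big(j+k-2(j\wedge k\wedge\bn(x,y))\big)\log2\big|\le H
\end{equation}
for all $j,k,x,y$. By polarization,
\begin{equation}\label{cov}
\big|\bbE[Y_j(x)Y_k(y)]-(j\wedge k\wedge\bn(x,y))\log2\big|\le2H .
\end{equation}
Several $H$-arrays are \emph{compatible} if they are jointly Gaussian and their cross covariances also satisfy \eqref{cov}.

If $Q\in\cQ_k$ with $k<n$, and $\phi_Q$ is the homothety from $Q_0$ onto $Q$, then
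\begin{equation}\label{sub}
Y^Q_j:=(Y_{k+j}-Y_k)\circ\phi_Q,\qquad 0\le j\le n-k,
\end{equation}
is an array of depth $n-k$ \emph{with the same constant} $H$. Indeed $Y_k$ is constant on $Q$, so it cancels in \eqref{array}.

Let us explain how $X$ produces arrays. We cover the support of $f$ by finitely many small disjoint cubes and rescale each of them, which adds a constant to $L$. We may thus assume that $\overline{Q_0}\subset\cD$ and that $f$ vanishes outside $Q_0$. Let $X_Q$ be the average of $X$ on $Q$. With $n:=\lceil\log_2(1/\gep)\rceil$, set
\begin{equation}\label{ourarray}
Y_k(x):=X_Q-X_{Q_0}\quad(x\in Q\in\cQ_k,\ k<n),\qquad Y_n(x):=X_\gep(x)-X_{Q_0}.
\end{equation}
Suppose that $\mu,\mu'$ are probability densities bounded by $Cr^{-d}$ and $Cr'^{-d}$, and supported in the balls $B(x,Cr)$ and $B(y,Cr')$ and in a fixed compact subset of $\cD$. Then
$$\bbE[\langle X,\mu\rangle\langle X,\mu'\rangle]=-\log(|x-y|\vee r\vee r')+O(1).$$
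This is clear when $|x-y|$ is much larger than $r\vee r'$. Otherwise it follows by rescaling by $r\vee r'$ and integrating first against the more spread out density. Hence there is $H$ such that \eqref{ourarray} is an $H$-array for all small $\gep$. Given two smoothing kernels, we can choose $H$ so that all the resulting arrays are compatible.

Given an array and a parameter $a\in(0,1]$, we define the following functions of $x$:
\begin{equation}\label{defZ}
\cE_k:=2^{-\gamma^2k/2}e^{\gamma Y_k},\qquad Z_k:=2^{-dk}|\cE_k|=2^{-\kappa k}e^{\alpha Y_k},\qquad s_k:=Z_k^a,\qquad S_k:=\sum_{l=0}^ks_l .
\end{equation}
Note that $s_0=S_0=1$. We set $S_{-1}:=0$. We write $\bE$ for the expectation when, in these formulas, $(Y_k)_{k\ge0}$ is the \emph{reference walk}, whose steps are independent centered Gaussians of variance $\log2$.

\subsection{Comparison with the reference walk}

\begin{lemma}\label{compare}
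Let $\Phi(v)=\prod_{i=1}^I\big(c_{i0}+\sum_{j=1}^Jc_{ij}e^{\lambda_iv_j}\big)^{\omega_i}$, where $c_{ij}\ge0$, $\lambda_i,\omega_i\in\bbR$, and none of the sums is identically zero. Let $V,V'$ be centered Gaussian vectors in $\bbR^J$ whose covariance matrices differ by at most $H'$ in each entry. Then $\bbE[\Phi(V)]\le C\,\bbE[\Phi(V')]$, where $C$ depends only on $H'$ and on $(\lambda_i,\omega_i)_{i\le I}$.
\end{lemma}

\begin{proof}
The logarithm of the $i$-th sum has first derivatives $\lambda_i\pi_{ij}$, where $\pi_{ij}\ge0$ and $\sum_j\pi_{ij}\le1$. Its second derivatives are $\lambda_i^2(\pi_{ij}\ind_{j=k}-\pi_{ij}\pi_{ik})$. Hence $\sum_{j,k}|\partial_j\partial_k\Phi|\le C\Phi$. Take $V,V'$ independent and set $\varphi(t):=\bbE[\Phi(\sqrt tV+\sqrt{1-t}V')]$. Gaussian integration by parts gives $|\varphi'|\le CH'\varphi$, and the result follows.
\end{proof}

Coordinates may be repeated, so each occurrence of a variable can be treated separately. By \eqref{cov}, the following operations on the expectation of such a functional cost only a constant factor.
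\begin{itemize}
\item[(O1)] Replacing occurrences of $Y_k(x)$ by $Y_{k'}(x')$, when $|k-k'|\le C$ and $\bn(x,x')\ge k-C$.
\item[(O2)] Replacing increments $(Y_{h+l}(x)-Y_h(x))_l$ by an independent reference walk, when their covariances with all the other variables in the functional are bounded.
\item[(O3)] Replacing $(R+S_{k-1})^{-\omega}$ by $(R+S_k)^{-\omega}$, where $R\ge1$ and $\omega\geq0$.
\end{itemize}
For (O3), use $R+S_{k-1}\ge\frac12(R+S_{k-1}+s_{(k-1)\vee0})$ and apply (O1) to the last term.

The next lemma allows $\zeta(r)=0$, which is what gives access to $\cP_{\mathrm{I/II}}$.

\begin{lemma}\label{green}
If $r>1$, $\zeta(r)\le0$ and $0<\lambda<a\omega$, then $\sum_{k\ge0}2^{dk}\bE[Z_k^{r+\lambda}S_k^{-\omega}]<\infty$.
\end{lemma}

\begin{proof}
Let $U$ be a random walk started at $0$, with Gaussian steps of mean $\zeta'(r)\log2$ and variance $\alpha^2\log2$. By the Cameron--Martin formula, for $G\ge0$,
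\begin{equation}\label{tilt}
2^{dk}\bE\big[Z_k^r\,G((\log Z_l)_{l\le k})\big]=2^{k\zeta(r)}\bbE\big[G((U_l)_{l\le k})\big].
\end{equation}
Set $\overline U_k:=\max_{l\le k}U_l$ and $\lambda':=a\omega-\lambda>0$. Since $S_k\ge\max_{l\le k}s_l$, our series is bounded by
$$\sum_{k\ge0}\bbE\big[e^{-\lambda'\overline U_k-\lambda(\overline U_k-U_k)}\big]=\exp\Big(\sum_{k\ge1}\frac1k\bbE\big[e^{-\lambda'U_k^+-\lambda U_k^-}\big]\Big).$$
This equality is Spitzer's identity \cite{Spi}, valid for every random walk. If $\alpha\ne0$, the density of $U_k$ is at most $Ck^{-1/2}$, so the last series converges. If $\alpha=0$, then $\kappa>0$ and $U_k=-\kappa k\log2$, so it converges as well.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{The strategy of proof}\label{secstrat}

We truncate the chaos according to the size of $S_{n-1}(x)$. Without independence between scales, the Cameron--Martin formula produces shifts of the field by complex errors, of which we only know that they are bounded. When $a$ is small, such a shift rotates each $s_k$ by a small angle. A cutoff which is holomorphic and decays in a sector is not harmed by it.

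We fix $q>1$ with $\zeta(q)\le0$ and an integer $m\ge1$, and we set $C_0:=2m(|\gamma|+q|\alpha|)(4H+1)$. We then take an integer $N\ge1$ so large that
\begin{equation}\label{param}
a:=\frac{q-1}{N+1/2}\le1\qquad\text{and}\qquad\eta:=a|\alpha|C_0\le\frac14 .
\end{equation}
We set $b:=1+1/a$. Our choice of $a$ gives
\begin{equation}\label{straddle}
1+Na=q-a/2,\qquad 1+(N+1)a=q+a/2 .
\end{equation}

For an array of depth $n$, write $s=(s_0,\dots,s_{n-1})$. For a function $F$ on $Q_0\times\bbC^n$, define
$$M(F):=\int_{Q_0}F(x;s(x))\,\cE_n(x)\dd x .$$
For the array \eqref{ourarray} we have
\begin{equation}\label{link}
M^{(\gamma)}_\gep(f)=e^{\gamma X_{Q_0}}M(f_\gep),\qquad f_\gep(x):=f(x)e^{\frac{\gamma^2}{2}(n\log2-K_\gep(x,x))},
\end{equation}
and $c|f|\le|f_\gep|\le C|f|$.

For a multi-index $\ell=(\ell_1,\dots,\ell_j)$ of integers in $[0,n)$, we write $s_\ell:=s_{\ell_1}\cdots s_{\ell_j}$ and $\partial_\ell:=\partial_{\ell_1}\cdots\partial_{\ell_j}$. Let $\Gamma:=\{z\in\bbC:|\Im z|\le\Re z\}$. For $\lambda\ge0$, let $\cF_\lambda$ be the set of functions $F(x;u)$, measurable in $x$ and entire in $u$, such that
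\begin{equation}\label{classF}
|\partial_\ell F(x;u)|\le(1+|u_0|+\dots+|u_{n-1}|)^{-\lambda-j}\qquad(u\in\Gamma^n,\ \ell\in[0,n)^j,\ 0\le j\le N+1).
\end{equation}
Our cutoff at level $R\ge1$ is
$$\chi_R(u):=\chi\Big(\frac{u_0+\dots+u_{n-1}}R\Big),\qquad\text{where }\ \chi(z):=e^{-z}\sum_{j=0}^N\frac{z^j}{j!}.$$
The function $1-\chi$ vanishes to order $N+1$ at $0$. The function $\chi$ and its derivatives decay exponentially in $\Gamma$, so $\chi_R\in CR^b\cF_b$. Finally we set
\begin{equation}\label{defB}
w_k:=2^{dk}\bE\big[Z_k^2S_k^{1-2/a}\big],\qquad B_n:=\sum_{k<n}w_k\ge1 .
\end{equation}
If $\gamma\in\Pc$ then $B_\infty<\infty$. This is Lemma \ref{green} with $r$ given by \eqref{charac} and $\lambda=2-r<1\le2-a$.

The theorem follows from three statements. The first two hold uniformly over all $H$-arrays.

\begin{proposition}\label{moments}
For every $F\in\cF_b$ we have $\|M(F)\|_{2m}\le C\sqrt{B_n}$.
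\end{proposition}

\begin{proposition}\label{remainder}
If $\gamma\in\Pc$, $f:Q_0\to\bbC$ is measurable with $|f|\le1$, and $R\ge1$, then
$$\|M(f(1-\chi_R))\|_1\le CR^{-N}.$$
\end{proposition}

\begin{proposition}\label{cauchy}
Let $\gamma\in\Pc$, and fix $R\ge1$ and a bounded $f$. For the arrays \eqref{ourarray}, $M(f_\gep\chi_R)$ converges in $\bbL_2$ as $\gep\to0$, and the limit is the same for every smoothing kernel.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Propositions \ref{moments}--\ref{cauchy}]
Choose $q>p$ with $\zeta(q)\le0$, and $p'\in(p,q)$. Choose $m$ such that $2m(p'-1)<(q-1)(2m-p')$. Since $N/b\to q-1$ as $N\to\infty$, we can choose $N$ such that, in addition to \eqref{param},
\begin{equation}\label{choiceN}
2mb(p'-1)<N(2m-p').
\end{equation}
Let $|f|\le1$ and $\Delta_R:=M(f(\chi_{2R}-\chi_R))$. We have $\|\Delta_R\|_1\le CR^{-N}$ and $\|\Delta_R\|_{2m}\le CR^b$. By H\"older's inequality and \eqref{choiceN},
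$$\bbE|\Delta_R|^{p'}\le\big(\bbE|\Delta_R|\big)^{\frac{2m-p'}{2m-1}}\big(\bbE|\Delta_R|^{2m}\big)^{\frac{p'-1}{2m-1}}\le CR^{-c}.$$
As $M(f)=M(f\chi_1)+\sum_{j\ge0}\Delta_{2^j}$, we obtain $\|M(f)\|_{p'}\le C$.

By Propositions \ref{remainder} and \ref{cauchy}, $M(f_\gep)$ converges in $\bbL_1$ to a limit which does not depend on $\theta$. Being bounded in $\bbL_{p'}$, it converges in $\bbL_{p''}$ for all $p''<p'$. We conclude with \eqref{link} and H\"older's inequality, since $e^{\gamma X_{Q_0}}$ has moments of all orders.
\end{proof}

\subsection{An expansion of the correlation functions}

For $k<n$ and $\tau\in[0,1]$, set $s^{k,\tau}:=(s_0,\dots,s_{k-1},\tau s_k,0,\dots,0)$. For smooth $F$ and $0\le\nu<n$ we have
\begin{equation}\label{taylor}
\begin{split}
F(s)={}&\sum_{j=0}^N\frac1{j!}\sum_{\ell\in[\nu,n)^j}s_\ell\,\partial_\ell F(s^{\nu,0})\\
&+\frac1{N!}\sum_{k=\nu}^{n-1}\ \sum_{\ell\in[k,n)^N}s_ks_\ell\int_0^1(1-\tau)^{\#\{t\,:\,\ell_t=k\}}\,\partial_k\partial_\ell F(s^{k,\tau})\,\dd\tau .
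\end{split}
\end{equation}
To see this, let $\mathcal T(u):=\sum_{j\le N}\frac1{j!}D^jF(u)[(s-u)^{\otimes j}]$. Then $\mathcal T(s)=F(s)$ and $\partial_k\mathcal T(u)=\frac1{N!}D^N\partial_kF(u)[(s-u)^{\otimes N}]$. Integrating along the successive segments $\tau\mapsto s^{k,\tau}$, $k\ge\nu$, gives \eqref{taylor}. In each term, the variables at scales finer than $\nu$ (or $k$) appear only through a monomial of degree at most $N$, and this lets us integrate them exactly.

Let $2\le I\le2m$, and let $Y^1,\dots,Y^I$ be compatible $H$-arrays, possibly equal, with depths $n_1,\dots,n_I$. Let $x_i\in Q_0$, $\gamma_i\in\{\gamma,\bar\gamma\}$ and $F_i\in\cF_{\lambda_i}$ with $\lambda_i\in\{0,b\}$. A superscript $i$ indicates that a quantity in \eqref{defZ} is computed from $Y^i(x_i)$ and $\gamma_i$. Set
$$\nu_i:=\max_{i'\ne i}\big(\bn(x_i,x_{i'})\wedge(n_i-1)\wedge(n_{i'}-1)\big),\qquad\Xi:=\prod_{i=1}^I2^{d\nu_i}Z^i_{\nu_i}(S^i_{\nu_i})^{-\lambda_i}.$$
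We apply \eqref{taylor} with $\nu=\nu_i$ to each $F_i$, and expand the correlation function
\begin{equation}\label{corfun}
\bbE\Big[\prod_{i=1}^I\cE^i_{n_i}F_i(x_i;s^i)\Big]
\end{equation}
accordingly. The \emph{principal term} is the one in which the term $j=0$ is chosen for every $i$.

\begin{lemma}\label{correl}
The following estimates hold.
\begin{itemize}
\item[(A)] The terms of the expansion are bounded in modulus by $\bbE[\Xi]$ times the terms of a fixed convergent series, once the indices $k,\ell$ of the $i$-th factor are counted from $\nu_i$. In particular the modulus of \eqref{corfun} is at most $C\bbE[\Xi]$.
\item[(B)] The moduli of the non-principal terms add up to at most $C\bbE\big[\Xi\sum_is^i_{\nu_i}/S^i_{\nu_i}\big]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $F\in\cF_\lambda$, each term of \eqref{taylor} has the form $G(s_0,\dots,s_k)\prod_{t=1}^j(s_{\ell_t}/s_k)$, where $\ell\in[k,n)^j$, $G$ is entire, and
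\begin{equation}\label{boundG}
|G(u)|\le|u_k|^\omega(1+|u_0|+\dots+|u_{k-1}|)^{-\lambda-\omega}\qquad\text{on }\Gamma^{k+1}.
\end{equation}
Here either $k=\nu$ and $\omega=j\le N$, or $k\ge\nu$, $j=N$ and $\omega=N+1$. Fix one such term for each $i$, with data $(G_i,k_i,\ell^i,\omega_i)$, and abbreviate $Y^i_l(x_i)$ to $Y^i_l$.

\smallskip
\noindent\emph{Step 1: a complex shift.}
Let $V:=(Y^i_l)_{i\le I,\,l\le k_i}$, and let $W:=\sum_iW_i$, where
$$W_i:=\gamma_i(Y^i_{n_i}-Y^i_{k_i})+a\alpha\sum_t(Y^i_{\ell^i_t}-Y^i_{k_i}).$$
Our term equals $\varpi\,\bbE[\Psi(V)e^W]$, where
$$\Psi(V):=\prod_i\cE^i_{k_i}G_i(s^i_0,\dots,s^i_{k_i}),\qquad\varpi:=\prod_i2^{-\gamma_i^2(n_i-k_i)/2-a\kappa\sum_t(\ell^i_t-k_i)} .$$
Let $l\ge k_i$. By \eqref{cov} and since $k_i\ge\nu_i$, the increment $Y^i_l-Y^i_{k_i}$ has covariance at most $4H+1$ in absolute value with $Y^i_{l'}$ for $l'\le k_i$, and with every $Y^{i'}_{l'}$ for $i'\ne i$. As $aN\le q$, the complex vector $h:=\bbE[VW]$ satisfies $|h|_\infty\le C_0$.

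By \eqref{param}, a shift with imaginary part bounded by $C_0$ keeps each $s^i_l$ in $\Gamma$. The entire function $\Psi$ therefore grows at most exponentially in the tube $\{|\Im v|_\infty\le C_0\}$, and
\begin{equation}\label{CM}
\bbE[\Psi(V)e^W]=e^{\bbE[W^2]/2}\,\bbE[\Psi(V+h)].
\end{equation}
Indeed, with $\Re W+z\Im W$ in place of $W$, this is the Cameron--Martin formula when $z$ is real. Both sides are holomorphic in $\{|\Im z|<1\}$ and continuous on its closure, so the identity extends to $z=i$.

The shift by $h$ changes the moduli of $\cE^i_{k_i}$ and $s^i_l$ by bounded factors. Using \eqref{boundG} and then (O3), we get
\begin{equation}\label{coarse}
\bbE|\Psi(V+h)|\le C\,\bbE\Big[\prod_i2^{dk_i}Z^i_{k_i}(S^i_{k_i})^{-\lambda_i}\big(s^i_{k_i}/S^i_{k_i}\big)^{\omega_i}\Big].
\end{equation}

\smallskip
\noindent\emph{Step 2: the sum over $\ell^i$.}
For $i\neq i'$, $\bbE[W_iW_{i'}]$ is bounded. With $j_i(l):=\#\{t:\ell^i_t\ge l\}$, \eqref{cov} gives
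$$\bbE[W_i^2]=\log2\sum_{l=k_i+1}^{n_i}\big(\gamma_i+a\alpha j_i(l)\big)^2+O(1).$$
Moreover
$$\tfrac12\Re\big[(\gamma_i+a\alpha j)^2-\gamma_i^2\big]-a\kappa j=\zeta(1+aj)-\zeta(1).$$
We have $\zeta(1)\ge0\ge\zeta(q)$, and $\zeta$ is strictly convex if $\alpha\ne0$ and strictly decreasing if $\alpha=0$. Hence $\zeta<\zeta(1)$ on $(1,q)$. By \eqref{straddle}, $\zeta(1+aj)-\zeta(1)\le-c$ for $1\le j\le N$. It follows that
\begin{equation}\label{fine}
\big|\varpi e^{\bbE[W^2]/2}\big|\le C\prod_i2^{-c\max_t(\ell^i_t-k_i)},
\end{equation}
with the convention that an empty maximum is $0$. This is summable over the multi-indices $\ell^i$.

\smallskip
\noindent\emph{Step 3: the sum over $k_i$.}
Consider an index $i$ with $\omega_i=N+1$, and drop it from the notation. Let a tilde denote the quantities \eqref{defZ} built from $(Y_{\nu+l}-Y_\nu)_l$. We have $s_k=s_\nu\tilde s_{k-\nu}$ and $S_k\ge S_\nu\vee(s_\nu\tilde S_{k-\nu})$. So by \eqref{straddle},
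$$Z_kS_k^{-\lambda}\Big(\frac{s_k}{S_k}\Big)^{N+1}\le Z_\nu S_\nu^{-\lambda}\,\frac{s_\nu}{S_\nu}\ \tilde Z_{k-\nu}^{\,q+a/2}\,\tilde S_{k-\nu}^{-N}.$$
We insert this in \eqref{coarse} and apply (O2) for each such $i$. This produces the factors
$$2^{d(k-\nu)}\bE\big[Z_{k-\nu}^{q+a/2}S_{k-\nu}^{-N}\big],$$
which are summable over $k$ by Lemma \ref{green}. What remains of \eqref{coarse} is at most $C\bbE[\Xi\prod_{i:\,\omega_i\ge1}s^i_{\nu_i}/S^i_{\nu_i}]$. Each ratio is at most one, and the product is empty only for the principal term. This proves (A) and (B).
\end{proof}

\subsection{Proof of Proposition \ref{moments}}\label{secmom}

Set $z_k:=Z_kS_k^{-b}=(s_k/S_k)^{1/a}S_k^{-1}$. Since $s_k/S_k^2\le S_{k-1}^{-1}-S_k^{-1}$ for $k\ge1$, we have at every point
\begin{equation}\label{ray}
\sum_kz_k\le\sum_k\frac{s_k}{S_k^2}\le2 .
\end{equation}
The function $\overline{F(x;\bar u)}$ also belongs to $\cF_b$. So by Lemma \ref{correl},
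\begin{equation}\label{twom}
\bbE|M(F)|^{2m}\le C\int_{Q_0^{2m}}\bbE\Big[\prod_{i=1}^{2m}2^{d\nu_i}z_{\nu_i}(x_i)\Big]\dd x_1\cdots\dd x_{2m}.
\end{equation}

Let $\pi(i)$ be the smallest index $i'\ne i$ with $\bn(x_i,x_{i'})\ge\nu_i$. Then $\nu_{\pi(i)}\ge\nu_i$. Each connected component of the graph of $\pi$ contains a cycle of length at least two, on which $\nu$ is constant. Choose an index $i_0$ on this cycle and call it the leader of the component. By iterating $\pi$, we see that every $i$ in the component satisfies $|x_i-x_{i_0}|_\infty\le2m2^{-\nu_i}$.

We split \eqref{twom} according to the map $\pi$ and to the values of the $\nu_i$. By (O1), we may replace $z_{\nu_i}(x_i)$ by $z_{\nu_i}(x_{i_0})$, where $i_0$ is the leader of $i$. If $i$ is not a leader, integration over $x_i$ then cancels the factor $2^{d\nu_i}$. For $i=\pi(i_0)$ we have $\nu_i=\nu_{i_0}$. For the other non-leaders we sum over $\nu_i$ using \eqref{ray}. There are at most $m$ components, so
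\begin{equation}\label{square}
\bbE|M(F)|^{2m}\le C\sum_{j=1}^m\bbE[T^j],\qquad\text{where }\ T:=\sum_{k<n}2^{dk}\int_{Q_0}z_k(y)^2\dd y .
\end{equation}

It remains to show that $\bbE[T^j]\le CB_n^j$ for $j\le m$. For $j=1$ this follows from (O2). By induction, it is enough to prove that $\bbE[\Pi T]\le CB_n\bbE[\Pi]$ for every product $\Pi=\prod_{i=1}^{j-1}z_{k_i}(x_i)^2$ with $2\le j\le m$.

Given $(y,k)$, let $h:=\max_i(k\wedge k_i\wedge\bn(x_i,y))$, and let $i$ attain the maximum. Let a tilde refer to the increments $(Y_{h+l}(y)-Y_h(y))_{l\le k-h}$. As in Step 3 above,
$$z_k(y)^2=\Big(\frac{s_k(y)}{S_k(y)}\Big)^{2/a-1}\frac{s_k(y)}{S_k(y)^3}\le\frac{s_h(y)}{S_h(y)^2}\ \tilde Z_{k-h}^2\,\tilde S_{k-h}^{1-2/a}.$$
By the choice of $h$, these increments have bounded covariance with the variables appearing in $\Pi$, and with $Y_l(y)$ for $l\le h$. Thus (O2) and (O1) give
$$2^{dk}\,\bbE[\Pi z_k(y)^2]\le C2^{dh}w_{k-h}\,\bbE\Big[\Pi\,\frac{s_h(x_i)}{S_h(x_i)^2}\Big].$$
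For given $(i,h,k)$, the corresponding points $y$ have measure at most $C2^{-dh}$. We integrate over $y$, sum over $k$, and then sum over $h$ using \eqref{ray}. This gives $\bbE[\Pi T]\le CB_n\bbE[\Pi]$. \qed

\subsection{Proof of Proposition \ref{remainder}}

For $0\le j\le N$, let $\cH_j$ be the set of homogeneous polynomials
$$P(x;u)=\sum_{\ell\in[0,n)^j}f(x,\ell)\,u_\ell,\qquad f\text{ measurable and deterministic},\quad|f|\le1 .$$
Let $A_n$ be the supremum of $\bbE|M(P)|$ over all $H$-arrays of depth at most $n$ and all $P\in\cH_N$. It is finite, by the triangle inequality and \eqref{cov}. We shall show that it is bounded in $n$.

For $Q\in\cQ_k$ with $k<n$, we write $M^Q$ for the functional $M$ of the array \eqref{sub}. A \emph{weight} on $Q$ is a random variable
\begin{equation}\label{weight}
\Phi=(R+S_{k-1})^{-\omega}\prod_{l=0}^ks_l^{\omega_l},\qquad\omega,\omega_l\ge0,
\end{equation}
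evaluated at any point of $Q$. Its \emph{degree} is $\omega+\sum_l\omega_l$. The next lemma replaces the independence of $\Phi$ and $M^Q$.

\begin{lemma}\label{decouple}
If $\Phi$ is a weight on $Q$ of degree at most $D$, and $P\in\cH_N$, then
$$\bbE\big[\Phi\,|M^Q(P)|\big]\le2^{D/2}A_n\,\bbE[\Phi].$$
\end{lemma}

We first deduce the proposition. Let $P\in\cH_j$ with $j\le N$, and apply \eqref{taylor} with $\nu=0$ to $F:=P(1-\chi_R)$. The first sum is zero, since $F$ vanishes to order $N+1$ at the origin. Let $g(t):=1-\chi(t/R)$. By Leibniz's rule, for $\ell\in[k,n)^N$,
$$\partial_k\partial_\ell F(x;u)=\sum_{i=0}^jg^{(N+1-j+i)}(u_0+\dots+u_{n-1})\sum_{\mu\in[0,n)^i}f_{k,\mu}(x,\ell)\,u_\mu ,$$
with deterministic coefficients satisfying $|f_{k,\mu}|\le C$. Also $|g^{(\omega)}(t)|\le C(R+t)^{-\omega}$ for $t\ge0$ and $1\le\omega\le N+1$.

Take $u=s^{k,\tau}(x)$. This vector is constant on each $Q\in\cQ_k$, and only $\mu\in[0,k]^i$ contributes. On $Q$, the product $\cE_ns_ks_\ell$ equals $\cE_ks_k^{N+1}$ times the quantity $\cE_{n-k}s_{\ell-k}$ of the array $Y^Q$. We sum over $\ell$ and integrate over $Q$ \emph{before} taking absolute values, and obtain
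\begin{equation}\label{firsthit}
|M(F)|\le C\sum_{k<n}\sum_{Q\in\cQ_k}\sum_{i=0}^j\sum_{\mu\in[0,k]^i}\frac{Z_k\,s_k^{N+1}s_\mu}{(R+S_{k-1})^{N+1-j+i}}\int_0^1\big|M^Q(P_{Q,\mu,\tau})\big|\,\dd\tau .
\end{equation}
Here the $P_{Q,\mu,\tau}$ are deterministic elements of $\cH_N$, and the fraction is a weight on $Q$ of degree at most $1/a+3N+2$.

We take expectations and apply Lemma \ref{decouple}. Then we use $\sum_\mu s_\mu=S_k^i$, followed by (O3), (O2) and \eqref{straddle}. This yields
\begin{equation}\label{contract}
\begin{split}
\bbE|M(P(1-\chi_R))|&\le CA_n\sum_{k\ge0}2^{dk}\bE\big[Z_k^{q+a/2}(R+S_k)^{-(N+1-j)}\big]\\
&\le CA_nR^{j-N-1/4}\sum_{k\ge0}2^{dk}\bE\big[Z_k^{q+a/2}S_k^{-3/4}\big]\le C_1A_nR^{j-N-1/4},
\end{split}
\end{equation}
where the last step is Lemma \ref{green}. The constant $C_1$ depends neither on $n$ nor on $R$.

Take $j=N$ and fix $R_1\ge1$ with $C_1R_1^{-1/4}\le1/2$. For $P\in\cH_N$ we have $P\chi_{R_1}\in C\cF_b$. Since $B_\infty<\infty$, Proposition \ref{moments} gives $\bbE|M(P\chi_{R_1})|\le C$. Together with \eqref{contract} this shows that $A_n\le C+A_n/2$, and thus $A_n\le2C$. The proposition now follows from \eqref{contract} with $j=0$. \qed

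\begin{proof}[Proof of Lemma \ref{decouple}]
Let $V=(V_l)_{l\le k}$ be the values of $Y_0,\dots,Y_k$ on $Q$, and view weights as functions of $V$. If $P$ has coefficients $f$, then
$$M^Q(P)=I(f):=\sum_\ell c_\ell\int_{Q_0}f(x,\ell)e^{W(x,\ell)}\dd x,\qquad W(x,\ell):=\gamma Y^Q_{n-k}(x)+a\alpha\sum_{t=1}^NY^Q_{\ell_t}(x),$$
for some deterministic numbers $c_\ell$. By \eqref{cov}, the functions $h_l(x,\ell):=\bbE[V_lW(x,\ell)]$ are bounded by $C_0$.

Let $V'$ be a copy of $V$ independent of the array, and let $V^t:=tV+\sqrt{1-t^2}\,V'$ for $t\in[0,1]$. Define
$$\varphi_D(t):=\sup\frac{\bbE[\Phi(V^t)|I(f)|]}{\bbE[\Phi(V)]},$$
where the supremum is over weights of degree at most $D$ and over $|f|\le1$. By independence, $\varphi_D(0)\le A_n$.

Let $\rho(z):=(|z|^2+\delta^2)^{1/2}$ with $\delta>0$. Write $W$ as a linear function of $V$ plus a field independent of $V$, and condition on the latter. Gaussian integration by parts gives
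$$\frac{\dd}{\dd t}\bbE\big[\Phi(V^t)\rho(I(f))\big]=\sum_l\bbE\big[\partial_l\Phi(V^t)\,\nabla\rho(I(f))\cdot I(fh_l)\big]\le\sum_l\bbE\big[|\partial_l\Phi(V^t)|\,|I(fh_l)|\big],$$
where $\bbC$ is identified with $\bbR^2$. For $\Phi$ as in \eqref{weight}, we have
$$|\partial_l\Phi|\le a|\alpha|(\omega_l\Phi+\omega\Phi_l),\qquad\text{where }\ \Phi_l:=\ind_{l<k}\,\frac{s_l}{R+S_{k-1}}\,\Phi .$$
Each nonzero $\Phi_l$ is a weight of degree at most $D+2$, and $\sum_l\Phi_l\le\Phi$. The derivative is therefore at most $\eta D\varphi_{D+2}(t)\bbE[\Phi(V)]$. Integrating and letting $\delta\to0$, we get
\begin{equation}\label{dyson}
\varphi_D(t)\le A_n+\eta D\int_0^t\varphi_{D+2}(t')\dd t' .
\end{equation}

To iterate this inequality we need a crude bound on $\varphi_D$. We have $\Phi(v+h)\le e^{\eta D}\Phi(v)$ for real $h$ with $|h|_\infty\le C_0$. So the Cameron--Martin formula gives
$$\bbE\big[\Phi(V^t)e^{\Re W(x,\ell)}\big]\le e^{\eta D}\,\bbE[\Phi(V)]\,\bbE\big[e^{\Re W(x,\ell)}\big].$$
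Hence $\varphi_D\le C_ne^{\eta D}$, where $C_n$ depends on $n$ but not on $D$. After $J$ iterations of \eqref{dyson},
$$\varphi_D(1)\le A_n\sum_{i<J}\frac{\eta^iD(D+2)\cdots(D+2i-2)}{i!}+\frac{\eta^JD(D+2)\cdots(D+2J-2)}{J!}\,C_ne^{\eta(D+2J)}.$$
Since $\eta\le1/4$ we have $2\eta e^{2\eta}<1$, so the last term tends to $0$ as $J\to\infty$. The series converges to $(1-2\eta)^{-D/2}\le2^{D/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{cauchy}}

In this proof the constants may depend on $R$ and $f$. Let a prime denote the objects built with a second smoothing kernel $\theta'$, possibly equal to $\theta$, at scale $\gep'$. It is enough to show that
$$\bbE\Big[M(f_\gep\chi_R)\,\overline{M'(f'_{\gep'}\chi_R)}\Big]=\int_{Q_0^2}J_{\gep,\gep'}(x,y)\dd x\dd y$$
has a limit as $\gep,\gep'\to0$ which does not depend on $(\theta,\theta')$. Indeed, expanding the square then shows that $\|M(f_\gep\chi_R)-M'(f'_{\gep'}\chi_R)\|_2\to0$. Here $J_{\gep,\gep'}$ is a correlation function \eqref{corfun} with $I=2$.

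Let $\nu:=\bn(x,y)\wedge(n-1)\wedge(n'-1)$. Lemma \ref{correl}(A), together with (O1) and (O2), gives $|J_{\gep,\gep'}(x,y)|\le C2^{d\nu}w_\nu$. When $n,n'>k$, the set $\{\bn(x,y)\ge k\}$ thus contributes at most $C\sum_{\nu\ge k}w_\nu$, which is small for large $k$.

It remains to treat the set $\{\bn(x,y)=\nu\}$ for a fixed $\nu$. By Lemma \ref{correl}(A) and dominated convergence, we only need each term of the expansion of $J_{\gep,\gep'}$ to converge in Lebesgue measure, to a limit independent of $(\theta,\theta')$.

Write ${:}e^W{:}$ for $e^{W-\bbE[W^2]/2}$. Once $n$ and $n'$ exceed all its indices, a given term has the form
$$f(x)\overline{f(y)}\ \bbE\big[\Psi\ {:}e^{\gamma X_\gep(x)}{:}\ {:}e^{\bar\gamma X'_{\gep'}(y)}{:}\big].$$
Here $\Psi$ is a function, with at most exponential growth, of the averages $X_Q$ over the dyadic cubes of generation at most some $k'$. It depends on $(x,y)$ only through their cubes in $\cQ_{k'}$, and it does not depend on $\gep,\gep',\theta,\theta'$. Let $\mathrm{pr}$ be the orthogonal projection onto the span of these averages. Conditioning on them, the expectation becomes
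$$e^{|\gamma|^2\bbE[X_\gep(x)X'_{\gep'}(y)]}\ \bbE\big[\Psi\ {:}e^{\gamma\,\mathrm{pr}X_\gep(x)+\bar\gamma\,\mathrm{pr}X'_{\gep'}(y)}{:}\big].$$
This is a continuous function of the finitely many covariances $\bbE[X_\gep(x)X'_{\gep'}(y)]$, $\bbE[X_QX_\gep(x)]$ and $\bbE[X_QX'_{\gep'}(y)]$. Each of these is a mollification of a fixed locally integrable function, and converges to that function in $L^1(Q_0^2)$. This concludes the proof. \qed

\section{Proof of Theorem \ref{converse}}\label{secconv}

\subsection{Reduction to two lower bounds}

After rescaling we assume that $\overline{Q_0}\subset\cD$, and we work with the array \eqref{ourarray}. Set
$$\cN_p(\gep):=\sup\big\{\|M^{(\gamma)}_\gep(f)\|_p\ :\ |f|\le\ind_{Q_0}\big\}.$$
By dominated convergence, the supremum is unchanged if $f$ is required to be continuous on $\cD$. So if $\cN_p(\gep)\to\infty$, the Banach--Steinhaus theorem provides $f\in C_c(\cD)$ such that $M^{(\gamma)}_\gep(f)$ is unbounded in $\bbL_p$ as $\gep\to0$. By \eqref{link}, we have $\|e^{\gamma X_{Q_0}}M(f)\|_p\le C\|f\|_\infty\,\cN_p(\gep)$ for every bounded $f$.

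\begin{proposition}\label{lower1}
If $p\ge1$, $\alpha\ne0$ and $\zeta>0$ on $[p,\infty)$, then $\cN_p(\gep)\to\infty$.
\end{proposition}

\begin{proposition}\label{lower2}
If $|\gamma|^2=d$ and $|\alpha|\le|\beta|$, then $\cN_1(\gep)\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{converse} from Propositions \ref{lower1} and \ref{lower2}]
The case $\gamma\in\Pc$, $p>p_*(\gamma)$ follows from Proposition \ref{lower1}. Let $\gamma\notin\Pc$, so that $|\gamma|^2\ge d$.

Suppose that $|\alpha|\le|\beta|$, and let $t:=\sqrt d/|\gamma|\le1$. Write $X=tX'+\sqrt{1-t^2}X''$ with independent copies $X',X''$ of $X$. Then $\bbE[M^{(\gamma)}_\gep(f)\,|\,X']$ is the chaos of $X'$ with parameter $t\gamma$. We conclude by Jensen's inequality and Proposition \ref{lower2}.

Suppose that $0<|\beta|<|\alpha|$. Then $\zeta(1)>0$, and $\zeta>0$ on $(1,2)$ by \eqref{charac}. As $\sqrt{2d}/|\alpha|<2$, \eqref{zetaform} shows that $\zeta>0$ on $[1,\infty)$. So Proposition \ref{lower1} applies with $p=1$.

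Suppose finally that $\beta=0$, so that $|\alpha|\ge\sqrt{2d}$. Consider the branching random walk on dyadic cubes with centered Gaussian steps of variance $\log2$. Its covariance at generation $n$ is at most $K_\gep+C$. Let $\mathcal M_n$ be the total mass of the associated mean one cascade with parameter $\alpha$. Then $\mathcal M_n\to0$ almost surely \cite{KP}, so $\bbE[\sqrt{\mathcal M_n}]\to0$. By Kahane's inequality \cite{Kah}, the expectation of a concave function of the total mass decreases when the covariance increases pointwise. Hence $\bbE[M^{(\alpha)}_\gep(\ind_{Q_0})^{1/2}]\le C\bbE[\sqrt{\mathcal M_n}]\to0$. For $f$ supported in $Q_0$ with $\int f\neq0$, the variable $M^{(\alpha)}_\gep(f)$ thus tends to $0$ in probability and has a constant nonzero mean. It cannot converge in $\bbL_1$.
\end{proof}

\subsection{Proof of Proposition \ref{lower1}}

Let $r_0:=\sqrt{2d}/|\alpha|$, $r:=p\vee r_0$ and $k:=n-1$. Since $\zeta(r_0)=r_0\zeta'(r_0)$, we have
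\begin{equation}\label{slopes}
\zeta(r_0)\le r_0\zeta'(r)\qquad\text{and}\qquad\zeta(r)+(p-r)\zeta'(r)=p\zeta(r)/r>0 .
\end{equation}
For $Q\in\cQ_k$, let $Z_Q$ be the value of $Z_k$ on $Q$, and let $\bbP_Q$ have density proportional to $Z_Q^r$. Under $\bbP_Q$, the variables $X_{Q_0}$ and $Y_n(x)-Y_k(x)$, $x\in Q$, are Gaussian with bounded mean and variance. The function defined on each $Q$ by $f(x):=1/\bbE_Q[\cE_n(x)/\cE_k(x)]$ is therefore bounded. The variable
$$\xi_Q:=2^{dk}\int_Qf\,\cE_n/\cE_k$$
has mean one and bounded second moment under $\bbP_Q$. By the Paley--Zygmund inequality, $\bbP_Q(|\xi_Q|\ge1/2)\ge c$.

We have $|M(f\ind_Q)|=Z_Q|\xi_Q|$. Multiply $f$ by an independent uniform sign on each cube. On average over the signs, the $p$-th power of the modulus of a sum is at least that of its largest term. Let $\Theta_Q:=\sum_{Q'\in\cQ_k}(Z_{Q'}/Z_Q)^{r_0}$, so that $\sum_Q\Theta_Q^{-1}=1$. We obtain
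\begin{equation}\label{signs}
C\,\cN_p(\gep)^p\ge\bbE\Big[e^{p\alpha X_{Q_0}}\max_QZ_Q^p|\xi_Q|^p\Big]\ge\sum_Q\bbE[Z_Q^r]\ \bbE_Q\big[e^{p\alpha X_{Q_0}}|\xi_Q|^pZ_Q^{p-r}\Theta_Q^{-1}\big].
\end{equation}

Let $x$ be the center of $Q$. For $j\le k$, let $\mathcal A_j$ be the set of cubes of $\cQ_k$ whose center $y$ satisfies $\bn(x,y)\wedge k=j$. It has at most $C2^{d(k-j)}$ elements. For such $y$, the variable $Y_k(y)-Y_j(x)$ has mean $O(1)$ and variance $(k-j)\log2+O(1)$ under $\bbP_Q$. By Markov's inequality and Gaussian tail bounds, the following hold for all $j\le k$ with $\bbP_Q$-probability tending to one, uniformly in $Q$:
$$\sum_{Q'\in\mathcal A_j}\Big(\frac{Z_{Q'}}{Z_j(x)}\Big)^{r_0}\le k^22^{(k-j)\zeta(r_0)},\qquad|\log_2Z_j(x)-j\zeta'(r)|\le k^{2/3},\qquad|X_{Q_0}|\le k^{2/3}.$$
On this event $\Theta_Q\le2^{Ck^{2/3}}$, by the first part of \eqref{slopes}. Since $\sum_Q\bbE[Z_Q^r]\ge c2^{k\zeta(r)}$, the second part of \eqref{slopes} shows that \eqref{signs} is at least $2^{kp\zeta(r)/r-Ck^{2/3}}$ for large $k$. This tends to infinity. \qed

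\subsection{Proof of Proposition \ref{lower2}}

Here $\zeta(2)=0$ and $\zeta'(2)=\alpha^2-d/2\le0$. We use the setting of Section \ref{secstrat} with $q=2$ and $m=3$. Lemma \ref{correl} and Proposition \ref{moments} apply, since they do not require $\gamma\in\Pc$. We take the bounded function $f:=1/\bbE[\cE_n]$, and we look for a lower bound on
$$\Lambda:=\bbE\big[M(f\chi_R)\overline{M(f)}\big].$$

Let $U$ be the walk in \eqref{tilt} for $r=2$. Set $\Sigma_k:=\sum_{l=0}^ke^{aU_l}$, with $\Sigma_{-1}=0$, and
$$\psi_n(R):=\sum_{k=0}^{n-1}\bbE\big[(1+\Sigma_{k-1}/R)^{-1/2}\big].$$
We first check that for $R\ge1$,
\begin{equation}\label{psi}
\psi_n(1)\ge c\,(B_n\vee\sqrt n)\qquad\text{and}\qquad\psi_n(R)\le C(1+\log R)\,\psi_n(1).
\end{equation}
Let $v_k:=\bbE[\Sigma_k^{-1/2}]$. Since $1+\Sigma_{k-1}\le2\Sigma_k$ and $w_k=\bbE[\Sigma_k^{1-2/a}]\le v_k$, we have $\sqrt2\,\psi_n(1)\ge\sum_{k<n}v_k\ge B_n$. If $U$ has negative drift, then $\Sigma_\infty<\infty$ almost surely. So $v_k\ge c$, and \eqref{psi} follows from $\psi_n\le n$.

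If $U$ is centered, we use the inequality
$$\frac{e^{aU_l}}{\Sigma_k}\le\Big(\sum_{j=0}^le^{a(U_j-U_l)}\Big)^{-1/2}\Big(\sum_{j=l}^ke^{a(U_j-U_l)}\Big)^{-1/2}.$$
The two factors are independent, with means $v_l$ (by symmetry) and $v_{k-l}$. Summing over $l\le k<n$ gives $n\le(\sum_{k<n}v_k)^2$, and so $\psi_n(1)\ge c\sqrt n$. The classical bound $\bbP(\max_{l\le k}U_l\le t)\le C(1+t)(k+1)^{-1/2}$, $t\ge0$, for centered walks with finite variance \cite{Koz}, gives $\psi_n(R)\le C(1+\log R)\sqrt n$. This proves \eqref{psi}.

Now write $\Lambda$ as the integral over $(x,y)$ of a correlation function with $\lambda_1=b$ and $\lambda_2=0$. Let $\nu:=\bn(x,y)\wedge(n-1)$. The pairs with a given value of $\nu$ have measure comparable to $2^{-d\nu}$. By Lemma \ref{correl}(B), (O1), (O2) and Lemma \ref{green}, the non-principal terms contribute at most
$$CR^b\sum_{\nu\ge0}2^{d\nu}\bE\big[Z_\nu^{2+a}S_\nu^{-b-1}\big]\le CR^b .$$
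By \eqref{CM}, the principal term equals
$$e^{d\,\bbE[Y_n(x)Y_n(y)]}\,\bbE[\chi(\sigma/R)],\qquad\text{where }\ \sigma:=\sum_{l<\nu}s_l(x)e^{a\alpha h_l}$$
and $h_l:=\bbE[Y_l(x)(\gamma Y_n(x)+\bar\gamma Y_n(y))]$. The prefactor is positive and comparable to $2^{d\nu}$. We have $|h_l-2\alpha l\log2|\le C_0$. So $\sigma\in\Gamma$, and $|\sigma|$ is comparable to $\sum_{l<\nu}2^{2a\alpha^2l}s_l(x)$. For the reference walk, this last sum has the law of $\Sigma_{\nu-1}$. For $z\in\Gamma$ we have
$$\Re\chi(z)\ge(1+|z|)^{-1/2}-C|z|(1+|z|)^{-3/2}.$$
We apply Lemma \ref{compare} to each of these two terms and integrate over $(x,y)$. This gives
\begin{equation}
\Re\Lambda\ge c_2\psi_n(R)-C_2R\psi_n'(R)-CR^b,
\end{equation}
with positive constants $c_2,C_2$ independent of $n$ and $R$.

If we had $C_2R\psi_n'(R)>\frac{c_2}2\psi_n(R)$ on a whole interval $[1,R_2]$, then $\psi_n(R_2)\ge R_2^{c_2/(2C_2)}\psi_n(1)$. For a large constant $R_2$ this contradicts \eqref{psi}. Hence for each large $n$ there is $R\in[1,R_2]$ with $\Re\Lambda\ge c\psi_n(1)$. On the other hand, Proposition \ref{moments} and \eqref{psi} give
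$$|\Lambda|\le\|M(f\chi_R)\|_6\|M(f)\|_{6/5}\le C\sqrt{\psi_n(1)}\,\|M(f)\|_{6/5}.$$
Using H\"older's inequality twice more, first to insert the factor $e^{\gamma X_{Q_0}}$, we get
$$cn^{1/4}\le\|M(f)\|_{6/5}\le C\cN_{5/4}(\gep)\le C\cN_1(\gep)^{3/5}\cN_2(\gep)^{2/5}.$$
Finally $\cN_2(\gep)^2\le\int_{Q_0^2}e^{dK_\gep(x,y)}\dd x\dd y\le Cn$. Therefore $\cN_1(\gep)\ge cn^{1/12}$. \qed

\section{Proof of Theorem \ref{distrib}}\label{secdist}

Let $G$ be a centered stationary real Gaussian field on $\bbR^d$, independent of $X$, with spectral density $(1+|\xi|^2)^{-u}$. Since $u>d/2$, its covariance is H\"older continuous. So $G$ has a continuous version, and $\|\rho G\|_\infty$ has moments of all orders.

If $\mu$ is a bounded, compactly supported complex function, then $\int G\mu$ is a centered complex Gaussian variable whose $\bbL_2$ norm is a constant times $\|\mu\|_{H^{-u}}$. By the equivalence of Gaussian moments, $\|\mu\|^p_{H^{-u}}\le C\,\bbE_G|\int G\mu|^p$. Hence
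$$\bbE\big\|(M^{(\gamma)}_\gep-M^{(\gamma)}_{\gep'})(\rho\,\cdot)\big\|_{H^{-u}}^p\le C\,\bbE_G\,\bbE_X\big|M^{(\gamma)}_\gep(\rho G)-M^{(\gamma)}_{\gep'}(\rho G)\big|^p .$$
By Theorem \ref{main}, the inner expectation is at most $C\|\rho G\|_\infty^p$, and it tends to $0$ as $\gep,\gep'\to0$ for every realization of $G$. By dominated convergence, $M^{(\gamma)}_\gep(\rho\,\cdot)$ is Cauchy in $\bbL_p(\Omega;H^{-u}(\bbR^d))$. \qed

\end{document}
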